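# Encoded quantum gate generation by RIGA on nearly minimal time horizons

Claude

*Autonomous unpublished manuscript*

## Abstract

The Reference Input Generation Algorithm (RIGA) of Pereira da Silva and Rouchon computes control pulses for an encoded gate of dimension $\bar n$ in a closed quantum system of dimension $n$. Its known convergence theorem needs a long horizon of unspecified size, and a rule for avoiding critical points that differs from the implemented one. We prove convergence with the implemented rule, for every controllable system with $m$ bounded inputs, on a horizon of at most $C\,n^7\sqrt{\bar n(m+1)}\;T_{\min}$. Here $C$ is an absolute constant and $T_{\min}$ is the time that optimal pulses need for the hardest encoded gate (of dimension two if $\bar n=1$). After $\ell$ steps the infidelity is at most $12\,(0.95)^{2\ell}$, whatever the system and the gate, and all pulses respect the amplitude bounds. The main new ingredient is a seed input generated by a thermostat-like feedback and computed from the Hamiltonians alone. A second theorem gives an explicit horizon for periodic seeds and arbitrary gains.

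## 1 Introduction

Pulses for state preparation and gate generation are usually computed by local iterations, such as GRAPE [3], the Krotov method [4] and RIGA [1, 2]. Since decoherence limits the duration of a gate, one needs to know both whether such an iteration converges and how long the pulses must be for it to do so.

RIGA was extended to encoded gates in [1]. The global theorem of that paper states that, from a generic seed, RIGA converges exponentially once the horizon exceeds some $T^*$. Two questions remain. First, $T^*$ depends on a contraction factor obtained by compactness, so nothing relates it to the time that the system really needs. Second, the theorem assumes that the goal is switched along a precomputed list. The implemented algorithm saturates eigenvalues instead, and its convergence is left unproved in [1]. This paper addresses both questions.

We consider the system
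$$\dot X=\Big(S_0+\sum_{k=1}^m u_k(t)S_k\Big)X,\qquad X(0)=I,\tag{1}$$
where $S_k=-iH_k$ and $n\ge2$. Traces only affect the global phase, so we take $S_k\in\mathfrak{su}(n)$. We assume throughout that (1) is *controllable*, that is, $S_0,\dots,S_m$ generate $\mathfrak{su}(n)$. Amplitude limits are absorbed into the $S_k$, and a measurable input is called *admissible* if $|u_k(t)|\le1$ for all $k$ and $t$.

**Problem 1.** Let $E,F$ be $n\times\bar n$ matrices with orthonormal columns $e_j$ and $f_j$. Given $T_f$, find an admissible input such that $X(T_f)E=e^{i\phi}F$ for some $\phi\in\mathbb R$.

**Definition 1.** The infidelity of $X$ is $\mathcal I(X)=1-|\operatorname{tr}(F^\dagger XE)|^2/\bar n^2$.

**Definition 2.** For $\bar n\ge2$, the minimal time is
$$T_{\min}=\sup_F\ \inf\{T_f:\text{Problem 1 has a solution}\}.$$
For $\bar n=1$, we define $T_{\min}$ in the same way after adjoining a unit vector $e_2\perp e_1$ to $E$.

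For $\bar n\ge 2$, no method can generate all encoded gates on a horizon shorter than $T_{\min}$. Theorem 1 shows that RIGA generates all of them on a horizon exceeding $T_{\min}$ by a factor that is polynomial in $n$ and $m$. This factor does not depend on spectral gaps, coupling strengths or any other property of the Hamiltonians.

We know of no earlier guarantee of this kind for a pulse optimization algorithm. The analysis of monotonic schemes in [5] concerns critical points of a penalized cost. The theorem of [6] assumes local surjectivity and allows escape to infinity. The main global theorem of [7] concerns driftless systems that are nilpotent of step two, initialized with white noise. Linear convergence for overparameterized random circuits is proved in [8]. As for the minimal time, lower bounds from quadratic symmetries appear in [10, 11], and constructive upper bounds based on a coupling graph appear in [12].

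Three earlier ideas are used here. When the Gramian is close to a multiple of the identity, a pulse optimizer follows the gradient flow on the state manifold; this is observed in [9] and exploited in [8]. A feedback can be designed to leave a prescribed density invariant, as in the thermostats of molecular dynamics [13, 14] and in the spirit of [15]. Finally, an approximate quadratic symmetry forces a speed limit [10, 11].

Section 2 recalls RIGA and constructs the seed. Section 3 states the results, and Section 4 discusses their limits. The proofs are in the appendices.

## 2 The Reference Input Generation Algorithm (RIGA)

### 2.1 Notation and the phase input

We write $\langle A,B\rangle=\Re\operatorname{tr}(A^\dagger B)$, with associated Frobenius norm $\|\cdot\|$. The operator norm is $\|\cdot\|_{\rm op}$, and $|\cdot|$ is the Euclidean norm of an input vector. The map $P\mapsto\langle S,P\rangle S$ is denoted by $S\otimes S$. Put
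$$d=n^2-1,\qquad \sigma^2=\sum_{k=1}^m\|S_k\|^2,\qquad \nu=\sigma^2/d .$$

As in the examples of [1], we add a fictitious input $u_{m+1}$ that acts only on the global phase and is discarded at the end. We normalize its generator as $S_{m+1}=i\sqrt{\nu/n}\,I$, so that $\sum_{k=1}^{m+1}\|S_k\|^2=n^2\nu$.

### 2.2 The reference, error and closed-loop systems

Let $\overline X$ solve the differential equation in (1) with a reference input $\overline u$, and let $X$ solve (1) with input $\overline u+v$. The error $\widetilde X=\overline X^\dagger X$ satisfies
$$\dot{\widetilde X}=\sum_{k=1}^{m+1}v_k\widetilde S_k\widetilde X,\qquad \widetilde S_k=\overline X^\dagger S_k\overline X .$$
The partial trace Lyapunov function of [1] and its feedback, with gain $K>0$, are
$$V=\|(\widetilde X-I)E\|^2,\qquad v_k=2K\,\Re\operatorname{tr}\big(E^\dagger\widetilde S_k\widetilde XE\big).\tag{2}$$
We use them for all $\bar n\le n$, without window function or input saturation.

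### 2.3 Avoiding critical points

Let $\mathcal Z$ be the set of $Z\in \mathrm U(n)$ such that $ZE=e^{i\phi}F$ for some $\phi$. All that follows also holds if $\phi$ is fixed at $0$. Put
$$D(X)=\min_{Z\in\mathcal Z}\|X-Z\|.$$
Fix an angle $\alpha\in(0,\pi/4]$; the implementation in [1] uses $\alpha=\pi/4$. Starting from a continuous seed $u^0$, step $\ell=1,2,\dots$ of RIGA consists of four operations.

1. Let $X^{\ell-1}$ solve (1) with input $u^{\ell-1}$, and put $X_f=X^{\ell-1}(T_f)$.
2. Choose any $Z\in\mathcal Z$ closest to $X_f$, and put $R=X_f^\dagger Z$.
3. Write the eigenvalues of $R$ as $e^{i\theta_j}$ with $\theta_j\in(-\pi,\pi]$. Clip each $\theta_j$ to $[-\alpha,\alpha]$, keeping the eigenvectors, to obtain $R^{\rm sat}$.
4. Take $\overline X=X^{\ell-1}R^{\rm sat}$ and $\overline u=u^{\ell-1}$. Integrate the closed loop from $X(0)=I$, call the resulting feedback $v^\ell$, and set $u^\ell=u^{\ell-1}+v^\ell$.

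This is Algorithm 1 of [1] with its eigenvalue saturation rule. We write $D_\ell=D(X^\ell(T_f))$.

### 2.4 Choice of the seed input

To the seed trajectory $X^0$ we associate a positive semidefinite operator on $\mathfrak u(n)$,
$$\mathcal G^0(t)=\sum_{k=1}^{m+1}S_k^0(t)\otimes S^0_k(t),\qquad S^0_k=(X^0)^\dagger S_kX^0 .$$
Its integral is the controllability Gramian. It preserves $\mathfrak{su}(n)$ and equals $\nu$ on the line $i\mathbb RI$.

**Definition 3.** The seed is *$(\eta,\Delta)$-isotropic on $[0,T]$* if, for all $0\le t\le t'\le T$,
$$\Big\|\int_t^{t'}(\mathcal G^0-\nu I)\Big\|_{\rm op}\le\nu\big(\eta(t'-t)+\Delta\big).$$

We now construct such seeds. Let $\mathcal S$ be the Euclidean space of traceless symmetric operators on $\mathfrak{su}(n)$. Its dimension $N=d(d+1)/2-1$ satisfies $d^2/2\le N\le d^2$. The group $\mathrm U(n)$ acts orthogonally on $\mathcal S$ by $\pi(X)y=\operatorname{Ad}_X\,y\,\operatorname{Ad}_X^{-1}$. Define
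$$B_ky=[\operatorname{ad}_{S_k},y],\qquad L=\sum_{k=0}^mB_k^{\mathsf T}B_k,\qquad G_0=\sum_{k=1}^mS_k\otimes S_k-\nu I\in\mathcal S .$$
The $B_k$ are antisymmetric. If $Ly=0$, then $y$ commutes with $\operatorname{ad}_S$ for every $S\in\mathfrak{su}(n)$, by controllability. The eigenspaces of $y$ are then ideals of a simple algebra, so $y$ is scalar and hence zero. Thus $L$ is invertible, and we may define $q$ and the *excitation time* $T_e$ by
$$Lq=G_0,\qquad T_e=\max\Big\{\frac{\langle q,G_0\rangle^{1/2}}{\sigma^2},\ \frac1\sigma\Big\}.\tag{3}$$

Fix $\eta\in(0,1]$, put $r=4\sigma^2T_e/\eta$, and define
$$w_k(y)=\delta_{k0}+\frac{\langle B_kq,y\rangle}{r\sqrt{r^2+\|y\|^2}},\qquad k=0,\dots,m .$$
Draw $y(0)\in\mathcal S$ from the radial density $\rho$ proportional to $\exp\big(-\sqrt{1+\|y\|^2/r^2}\big)$, and solve
$$\frac{dy}{ds}=\sum_{k=0}^mw_k(y)B_ky+G_0,\qquad \frac{dt}{ds}=w_0(y),\quad t(0)=0.\tag{4}$$
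The *thermostat seed* is
$$u^0_k(t(s))=\frac{w_k(y(s))}{w_0(y(s))}\quad(1\le k\le m),\qquad u^0_{m+1}=0 .$$
Since $\sum_k\|B_kq\|^2=\langle q,G_0\rangle\le\sigma^4T_e^2$, we have
$$|w_k-\delta_{k0}|\le\eta/4 .\tag{5}$$
Hence the seed is smooth, is defined for all $t\ge0$, and satisfies $|u^0_k|\le1/3$. Its computation takes one linear system of size $N<n^4/2$ and one integration of (4). It uses neither the gate nor any optimal pulse.

The variable $y$ accumulates the anisotropy of the Gramian. The feedback is chosen to make $\rho$ invariant, which prevents this anisotropy from growing.

## 3 Mathematical results

### 3.1 Convergence on a nearly minimal horizon

**Theorem 1.** Put
$$T^*=10^{26}\,n^6\sqrt{\bar n}\;T_e,\qquad K^*=\frac{6}{\nu T^*}.$$
Fix a gain $0<K\le K^*$. Run RIGA with $\alpha=\pi/4$ from the thermostat seed with $\eta=10^{-9}$. With probability at least $1-e^{-n^2}$, statements (a) and (b) hold simultaneously for all $E,F$ with $\bar n$ columns and all $T_f\ge6/(K\nu)$.

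(a) For every $\ell$, $\ \mathcal I(X^\ell(T_f))\le12\,(0.95)^{2\ell}$.

(b) Every $u^\ell$ is admissible, and $u^\ell$ converges uniformly to a continuous input that solves Problem 1 exactly.

In particular, the gain $K=K^*$ allows the horizon $T_f=T^*$, which satisfies
$$T^*\le2\cdot10^{26}\,n^7\sqrt{\bar n(m+1)}\;T_{\min}.\tag{6}$$

The theorem follows from three results, proved in Appendices B, C and D.

**Theorem 2.** Let $K>0$, $\alpha=\pi/4$ and $T=6/(K\nu)$. Suppose that the seed is $(\eta,\Delta)$-isotropic on $[0,T]$, with
$$\eta=10^{-9},\qquad \Delta=10^{-12}\,T/(n\sqrt{\bar n}).$$
Then, for all $E,F$ and all $T_f\ge T$, we have $D_\ell\le(0.95)^\ell D_0$ for every $\ell$, and $\sum_\ell\sup_t|v_k^\ell(t)|\le140K\sigma\sqrt{\bar n}$ for every $k$.

**Proposition 1.** If $T\ge\Delta\ge2\cdot10^4\,d^{5/2}T_e/\eta$, the thermostat seed is $(\eta,\Delta)$-isotropic on $[0,T]$ with probability at least $1-9(T/\Delta)e^{-20d}$.

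**Proposition 2.** $T_e\le2n\sqrt{m+1}\;T_{\min}$.

**Proof of Theorem 1.** Take $T$, $\eta$ and $\Delta$ as in Theorem 2. Since $T\ge T^*$, we have $\Delta\ge10^{14}n^5T_e$, so Proposition 1 applies. As $d\ge3$, the probability of failure is at most
$$9\cdot10^{12}\,n^2e^{-20d}\le e^{-9d}\le e^{-n^2}.$$

Suppose that the seed is isotropic. Theorem 2 and Lemma 2(a) of Appendix A give (a). Since $T\ge T^*$ and $T_e\ge1/\sigma$, the total correction of each input is at most
$$140K\sigma\sqrt{\bar n}=\frac{840\,d\sqrt{\bar n}}{\sigma T}<\frac12 .$$
With $|u_k^0|\le1/3$, this gives admissibility and uniform convergence. The final propagator of the limit input has $D=0$ by continuity, which proves (b). Inequality (6) follows from Proposition 2. $\square$

### 3.2 Periodic seeds and arbitrary gains

The next result treats eigenvalue saturation in the setting of [1]: a periodic seed, any gain, and no prescribed amplitude bound. It is proved in Appendix E.

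**Theorem 3.** Let the seed be $\tau$-periodic, with $\int_0^\tau\mathcal G^0\succeq\mu I$ for some $\mu>0$. Put
$$\beta=n^2\nu\tau,\qquad \epsilon=\sin^2(\alpha/4),\qquad \gamma=1-\bar n\sin^2(\alpha/2),$$
and assume that $\gamma>0$. If $K>0$ and
$$\Big\lfloor\frac{T_f}{\tau}\Big\rfloor\ \ge\ \frac{192\,\beta^2K\bar n}{\mu\epsilon^2}+\frac{2(1+2K\beta)^2}{K\mu\gamma}\ln\frac3{\epsilon^2},\tag{7}$$
then $D_\ell\le(1-\epsilon)^\ell D_0$ for all $E,F$ and $\ell$, and the inputs converge uniformly.

For $\alpha=\pi/4$, the condition $\gamma>0$ means $\bar n\le6$. Any larger $\bar n$ is covered by a smaller angle. For the random Fourier seeds of [1], without window and with enough harmonics, $\mu>0$ holds almost surely. This follows from the spanning property proved in [16], on which [1] also relies.

### 3.3 An example

Consider a qubit with $S_0=-i\omega_0\sigma_z/2$ and $S_1=-i\omega_1\sigma_x/2$, where $\omega_0,\omega_1>0$. In the Pauli basis, $G_0$ is diagonal and $L$ preserves the diagonal elements $y=\operatorname{diag}(y_1,y_2,y_3)$ of $\mathcal S$. For these elements,
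$$\langle y,Ly\rangle=2\omega_0^2(y_1-y_2)^2+2\omega_1^2(y_2-y_3)^2,\qquad \langle G_0,y\rangle=\tfrac{\sigma^2}3\big(2(y_1-y_2)+(y_2-y_3)\big).$$
Hence
$$T_e=\max\Big\{\tfrac13\sqrt{2\omega_0^{-2}+\tfrac12\omega_1^{-2}},\ \sqrt2\,\omega_1^{-1}\Big\}.$$
The horizon $T^*$ is therefore of order $1/\omega_0+1/\omega_1$, uniformly from weak to strong driving.

## 4 Conclusions

With a suitable seed, RIGA with eigenvalue saturation converges for every encoded gate of every controllable system. It needs $O(\log(1/\varepsilon))$ steps to reach infidelity $\varepsilon$, respects the amplitude bounds, and works on a horizon proportional to $T_{\min}$, with a ratio polynomial in $n$ and $m$.

The result has several limits.

- The constant $10^{26}$ is far too large to guide the choice of parameters, and the exponent of $n$ is not claimed to be optimal.
- The benchmark $T_{\min}$ refers to the hardest gate, and a particular gate may be much faster. For state preparation, the benchmark is the time needed to steer two states.
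- The analysis concerns the exact continuous-time algorithm. Discretization errors are not studied, and no numerical experiments are reported.

## Appendix A. Auxiliary results

Fix a step $\ell$ of RIGA and write $v=v^\ell$. Put
$$Y=\widetilde XE,\qquad P=P(Y)=\tfrac12(EY^\dagger-YE^\dagger)\in\mathfrak u(n),\qquad p_\ell=\sqrt{V(0)},$$
$$\mathcal G=\sum_{k=1}^{m+1}\widetilde S_k\otimes\widetilde S_k,\qquad \Omega=(X^0)^\dagger\overline X .$$
Note that $V=\|Y-E\|^2$ and $\widetilde X(0)=(R^{\rm sat})^\dagger$.

**Lemma 1.** On $[0,T_f]$ the following hold.

(a) $v_k=2K\langle\widetilde S_k,P\rangle$, $\ \dot Y=2K(\mathcal GP)Y$, and $\dot V=-|v|^2/K$.

(b) $\|P\|\le\sqrt V\le p_\ell$, $\ |v_k|\le2K\sigma p_\ell$, and $\|v\|_{L^2}\le\sqrt K\,p_\ell$.

(c) $\|\dot P\|\le\|\dot Y\|\le n\sqrt\nu\,|v|$.

(d) $\widetilde S_k=\Omega^\dagger S^0_k\Omega$ and $\|\dot\Omega\|\le n\sqrt\nu\,|u^{\ell-1}-u^0|$.

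**Proof.** Since $\widetilde S_k$ is skew-Hermitian, $\Re\operatorname{tr}(E^\dagger\widetilde S_kY)=\langle\widetilde S_k,P\rangle$. Together with $V=2\bar n-2\Re\operatorname{tr}(E^\dagger Y)$, this gives (a).

For (b), write $2P=E(Y-E)^\dagger-(Y-E)E^\dagger$, use $\|S_k\|\le\sigma$ for $1\le k\le m+1$, and integrate $\dot V$.

Parts (c) and (d) follow from the inequality $\|\sum_{k=1}^{m+1}h_kS_k\|\le n\sqrt\nu\,|h|$ and the identity
$$\dot\Omega=(X^0)^\dagger\sum_k(u_k^{\ell-1}-u_k^0)S_k\,\overline X.\qquad\square$$

**Lemma 2.**

(a) For all $X\in\mathrm U(n)$, $\ D(X)\le2\sqrt{3\bar n}$ and $\mathcal I(X)\le D(X)^2/\bar n$.

(b) In step $\ell$, $\ p_\ell\le D_{\ell-1}$ and
$$D_\ell\le\cos(\alpha/2)\,D_{\ell-1}+\sqrt{3V(T_f)} .$$

**Proof.** We first show that
$$|D(X)-D(X')|\le\sqrt3\,\|(X-X')E\| .\tag{8}$$
In an orthonormal basis that extends the columns of $E$, write
$$X'^\dagger X=\begin{pmatrix}A&C\\B&J\end{pmatrix},\qquad\text{so that}\qquad \|(X-X')E\|^2=\|A-I\|^2+\|B\|^2 .$$
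Unitarity gives $\|C\|=\|B\|$ and $J^\dagger J=I-C^\dagger C$. Let $J=U_1|J|$ be a polar decomposition with $U_1$ unitary. The singular values $s_j$ of $J$ lie in $[0,1]$, so
$$\|J-U_1\|^2=\sum_j(1-s_j)^2\le\sum_j(1-s_j^2)=\|C\|^2 .$$
With $U=\operatorname{diag}(I,U_1)$ we obtain $\|X-X'U\|^2\le\|A-I\|^2+3\|B\|^2$. Since $UE=E$, we have $\mathcal ZU=\mathcal Z$ and therefore $D(X'U)=D(X')$. This proves (8).

(a) Taking $X'\in\mathcal Z$ in (8) gives $D(X)\le2\sqrt{3\bar n}$. Next, $\|XE-e^{i\phi}F\|\le D(X)$ for some $\phi$. Hence $x=|\operatorname{tr}(F^\dagger XE)|/\bar n$ satisfies $1-x^2\le2(1-x)\le D(X)^2/\bar n$.

(b) We have $p_\ell\le\|R^{\rm sat}-I\|\le\|R-I\|=D_{\ell-1}$. For $\alpha\le\theta\le\pi$,
$$|e^{i\theta}-e^{i\alpha}|=2\sin\tfrac{\theta-\alpha}2\le2\sin\tfrac\theta2\cos\tfrac\alpha2=\cos\tfrac\alpha2\,|e^{i\theta}-1| ,$$
and negative angles are treated by conjugation. Therefore
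$$D(\overline X(T_f))\le\|X_fR^{\rm sat}-Z\|=\|R^{\rm sat}-R\|\le\cos(\alpha/2)D_{\ell-1}.$$
Now apply (8) to $X^\ell(T_f)$ and $\overline X(T_f)$. $\square$

## Appendix B. Proof of Theorem 2

We compare each step of RIGA with the flow obtained by replacing $\mathcal G$ with $\nu I$.

**Lemma 3.** Let the seed be $(\eta,\Delta)$-isotropic on $[0,T]$. Let $Q_1,Q_2:[0,T]\to\mathfrak u(n)$ be $C^1$, with $\|Q_1\|,\|Q_2\|\le1$ and $\int_0^T(\|\dot Q_1\|+\|\dot Q_2\|)\le\Lambda$. Then, for all $t\le T$,
$$\Big|\int_0^t\langle Q_1,(\mathcal G^0-\nu I)Q_2\rangle\Big|\le2\nu\big(\eta T+(\Lambda+1)\Delta\big).$$

**Proof.** Split $[0,t]$ into at most $\Lambda+1$ intervals, on each of which $\int(\|\dot Q_1\|+\|\dot Q_2\|)\le1$. On one such interval $[a,b]$, put $M(s)=\int_a^s(\mathcal G^0-\nu I)$. Integration by parts turns the integral over $[a,b]$ into
$$\langle Q_1(b),M(b)Q_2(b)\rangle-\int_a^b\big(\langle\dot Q_1,MQ_2\rangle+\langle Q_1,M\dot Q_2\rangle\big).$$
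Its modulus is at most $2\sup\|M\|_{\rm op}\le2\nu(\eta(b-a)+\Delta)$. Summing over the intervals gives the claim. $\square$

**Lemma 4.** Let $\alpha=\pi/4$ and $K\nu T=6$. Let $Y_*$ solve $\dot Y_*=2K\nu P(Y_*)Y_*$ with $Y_*(0)=(R^{\rm sat})^\dagger E$. Then $\|Y_*(T)-E\|\le0.006\,p_\ell$.

**Proof.** Since $P(Y_*)$ is skew-Hermitian, the columns of $Y_*$ remain orthonormal. Hence
$$\dot Y_*=K\nu f(Y_*),\qquad f(Y)=E-YE^\dagger Y .$$
The matrix $A=E^\dagger Y_*$ is a contraction and satisfies $\dot A=K\nu(I-A^2)$. Let $A_+$ and $A_-$ be its Hermitian and skew-Hermitian parts. Then
$$\dot A_+=K\nu\big(I-A_+^2+A_-^\dagger A_-\big)\succeq K\nu(I-A_+^2)\succeq0 .$$
The clipping gives $A_+(0)\succeq I/\sqrt2$, and this bound therefore persists. For $V_*=\|Y_*-E\|^2=2\operatorname{tr}(I-A_+)$ we get
$$\dot V_*\le-2K\nu\operatorname{tr}\big((I-A_+)(I+A_+)\big)\le-(1+1/\sqrt2)K\nu V_* .$$
Finally, $V_*(0)=p_\ell^2$ and $e^{-3(1+1/\sqrt2)}<0.006$. $\square$

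**Proof of Theorem 2.** We argue by induction. Suppose that $D_j\le(0.95)^jD_0$ for $j<\ell$. By Lemma 2,
$$\sum_{j=1}^\ell p_j\le20D_0\le70\sqrt{\bar n}.\tag{9}$$
If $p_\ell=0$, then $V\equiv0$ and Lemma 2(b) completes the step. So assume that $p_\ell>0$.

*Total variations.* By Lemma 1(b) and the Cauchy–Schwarz inequality,
$$n\sqrt\nu\int_0^T|v^j|\le n\sqrt{\nu TK}\,p_j=\sqrt6\,np_j .$$
Lemma 1(c), Lemma 1(d) and (9) then give
$$\int_0^T\|\dot Y\|\le\sqrt6\,np_\ell\le172\,n\sqrt{\bar n},\qquad \int_0^T\|\dot\Omega\|\le172\,n\sqrt{\bar n}.\tag{10}$$

*Averaging.* By Lemma 1(a),
$$Y(t)=Y(0)+K\nu\int_0^tf(Y)+\mathcal E(t),\qquad \mathcal E(t)=2K\int_0^t\big((\mathcal G-\nu I)P\big)Y .$$
Fix an $n\times\bar n$ matrix $\Xi$ with $\|\Xi\|=1$, and let $Q$ be the skew-Hermitian part of $\Xi Y^\dagger$. Put $Q_1=\Omega Q\Omega^\dagger$ and $Q_2=\Omega P\Omega^\dagger/p_\ell$. By Lemma 1(d),
$$\langle\Xi,\mathcal E(t)\rangle=2Kp_\ell\int_0^t\langle Q_1,(\mathcal G^0-\nu I)Q_2\rangle .$$
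Both $Q_1$ and $Q_2$ have norm at most one, and
$$\|\dot Q_1\|\le\|\dot Y\|+2\|\dot\Omega\|,\qquad \|\dot Q_2\|\le\|\dot Y\|/p_\ell+2\|\dot\Omega\| .$$
By (10), Lemma 3 applies with $\Lambda=860\,n\sqrt{\bar n}+\sqrt6\,n$. Then $\Lambda+1\le10^3n\sqrt{\bar n}$, so $(\Lambda+1)\Delta\le\eta T$. Since $\Xi$ is arbitrary,
$$\|\mathcal E(t)\|\le8K\nu T\eta\,p_\ell=48\,\eta\,p_\ell\qquad(0\le t\le T).$$

*Contraction.* The map $f$ is $2$-Lipschitz on matrices with orthonormal columns. Grönwall's inequality gives
$$\|Y(T)-Y_*(T)\|\le48\,\eta\,e^{12}p_\ell<0.008\,p_\ell .$$
Since $V$ is nonincreasing, Lemma 4 yields $\sqrt{V(T_f)}\le\sqrt{V(T)}\le0.014\,p_\ell$. By Lemma 2(b),
$$D_\ell\le\big(\cos(\pi/8)+0.014\sqrt3\big)D_{\ell-1}\le0.95\,D_{\ell-1}.$$
This completes the induction. Thus (9) holds for every $\ell$, and the bound on the corrections follows from Lemma 1(b). $\square$

## Appendix C. Proof of Proposition 1

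**Lemma 5.** The flow of the equation for $y$ in (4) preserves the probability measure $\rho(y)\,dy$.

**Proof.** The vector field is smooth with linear growth, so its flow is complete. Put $\psi=1/\big(r\sqrt{r^2+\|y\|^2}\big)$. Then $\nabla\rho=-\psi\rho\,y$ and $w_k=\delta_{k0}+\psi\langle B_kq,y\rangle$.

Each field $B_ky$ is divergence-free and tangent to the spheres on which $\rho$ and $\psi$ are constant. Hence
$$\operatorname{div}\Big(\rho\sum_{k=0}^mw_kB_ky\Big)=\rho\psi\sum_{k=0}^m\langle B_kq,B_ky\rangle=\rho\psi\langle Lq,y\rangle=\rho\psi\langle G_0,y\rangle .$$
On the other hand, $\operatorname{div}(\rho G_0)=-\rho\psi\langle G_0,y\rangle$. The two terms cancel, and Liouville's theorem applies. $\square$

**Lemma 6.** If $y$ has density $\rho$, then $\mathbb P\big(\|y\|_{\rm op}>10^3rd^{3/2}\big)\le e^{-20d}$.

**Proof.** We have $\|y\|/r\le\sqrt{1+\|y\|^2/r^2}\le1+\|y\|/r$. Therefore $\rho$ is at most $e$ times the probability density proportional to $e^{-\|y\|/r}$. Under the latter density, $y=r\xi\omega$, where $\xi$ is Gamma distributed with shape $N$ and $\omega$ is uniform on the unit sphere of $\mathcal S$.

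Since $\mathbb E\,e^{\xi/2}=2^N$ and $N\ge d$,
$$\mathbb P(\xi>50N)\le2^Ne^{-25N}\le e^{-24d}.$$

For $\omega$ we use two standard facts.

- There is a set $\mathcal N$ of at most $9^d$ unit vectors in $\mathbb R^d$ such that $\|M\|_{\rm op}\le2\max_{x\in\mathcal N}|\langle x,Mx\rangle|$ for every symmetric $M$ [18, Lemmas 5.2 and 5.4].
- For $\|a\|\le1$ and $z>0$, $\ \mathbb P(\langle\omega,a\rangle\ge z)\le e^{-Nz^2/2}$ [17, Lemma 2.2].

Take $z=10/\sqrt d$, and let $a$ be plus or minus the traceless part of $x\otimes x$. Since $N\ge d^2/2$,
$$\mathbb P\big(\|\omega\|_{\rm op}>20/\sqrt d\big)\le2\cdot9^de^{-25d}\le2e^{-22d}.$$
Outside these two events, $\|y\|_{\rm op}\le10^3rd^{3/2}$, because $N\le d^2$. Finally, $e\,(e^{-24d}+2e^{-22d})\le e^{-20d}$. $\square$

**Proof of Proposition 1.** In the variable $s$, the seed trajectory satisfies $dX^0/ds=\sum_{k=0}^mw_kS_kX^0$. Comparing with (4), we find
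$$\frac{d}{ds}\big(\pi(X^0)^{-1}y\big)=\pi(X^0)^{-1}G_0=(\mathcal G^0-\nu I)\big|_{\mathfrak{su}(n)} .\tag{11}$$

Put $b=\eta/4$ and $h=\Delta/5$. By (5), the times $t\le T$ correspond to $s\le4T/3$. This range is covered by a grid $0,h,2h,\dots$ with at most $9T/\Delta$ points.

Since $r=4d\nu T_e/\eta$, the hypothesis on $\Delta$ says that $\nu h\ge10^3rd^{3/2}$. By Lemmas 5 and 6, with the stated probability, $\|y\|_{\rm op}\le\nu h$ at every grid point. Assume that this event occurs.

The action $\pi$ preserves operator norms, and $\mathcal G^0-\nu I$ vanishes on $i\mathbb RI$. So (11) gives $\|\int(\mathcal G^0-\nu I)\,ds\|_{\rm op}\le2\nu h$ between any two grid points.

Now approximate an arbitrary interval $[s,s']$ by grid intervals from outside and from inside. Since $\mathcal G^0\succeq0$,
$$\nu(s'-s-4h)I\preceq\int_s^{s'}\mathcal G^0\,ds\preceq\nu(s'-s+4h)I .$$
The lower bound is trivial if $[s,s']$ contains no grid interval. Since $1-b\le dt/ds\le1+b$, it follows that
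$$\nu\Big(\frac{1-b}{1+b}(t'-t)-5h\Big)I\preceq\int_t^{t'}\mathcal G^0\,dt\preceq\nu\Big(\frac{1+b}{1-b}(t'-t)+5h\Big)I .$$
Both fractions are within $\eta$ of $1$, and $5h=\Delta$. $\square$

## Appendix D. Proof of Proposition 2

We may assume that $T_{\min}$ is finite. Fix $T>T_{\min}$, and put
$$\chi^2=\langle q,G_0\rangle=\sum_{k=0}^m\|B_kq\|^2,\qquad \delta=\sqrt{m+1}\,\chi T .$$
We bound the two terms in (3) separately.

*First term.* For an admissible input, with $u_0=1$,
$$\frac d{dt}\pi(X)^{-1}q=-\pi(X)^{-1}\sum_{k=0}^mu_kB_kq .$$
Hence $\|\pi(X(t))^{-1}q-q\|\le\delta$ for $t\le T$.

Write $q[P]=\langle P,qP\rangle$ and $P_0=i(e_1e_1^\dagger-e_2e_2^\dagger)$. As $\|P_0\|^2=2$, we get
$$\big|q[X(t)P_0X(t)^\dagger]-q[P_0]\big|\le2\delta .$$
By Definition 2, the matrices $X(t)P_0X(t)^\dagger$ obtained with $t\le T$ fill the whole orbit
$$\mathcal O=\{\,i(f_1f_1^\dagger-f_2f_2^\dagger):f_1,f_2\text{ orthonormal}\,\}.$$
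The Haar average of $\pi(X)q$ is an invariant element of $\mathcal S$, so it is zero. Thus $q[\cdot]$ has mean zero on $\mathcal O$. It follows that $|q[P_0]|\le2\delta$, and then that $|q[\cdot]|\le4\delta$ on $\mathcal O$.

Every $P\in\mathfrak{su}(n)$ can be written as $P=\sum_a\lambda_aJ_a$, where $J_a=ig_ag_a^\dagger$ for an orthonormal basis $(g_a)$ and $\sum_a\lambda_a=0$. Extend $q$ by zero on $i\mathbb RI$. Expanding the quadratic form and using $\sum_a\lambda_a=0$ gives
$$q[P]=-\tfrac12\sum_{a\ne b}\lambda_a\lambda_b\,q[J_a-J_b].$$
Each $J_a-J_b$ lies in $\mathcal O$, so
$$|q[P]|\le2\delta\Big(\sum_a|\lambda_a|\Big)^2\le2n\delta\|P\|^2 .$$
Since $q$ is traceless, $\chi^2=\sum_{k=1}^mq[S_k]\le2n\delta\sigma^2$. Therefore $\chi/\sigma^2\le2n\sqrt{m+1}\,T$.

*Second term.* Let $g$ be a unit eigenvector of $S_0$. The drift only rotates the phase of $g^\dagger X(t)e_1$. Hence the modulus of this number changes at a rate of at most $\|\sum_{k=1}^mu_kS_k\|\le\sqrt m\,\sigma$. The values $0$ and $1$ are both reachable within time $T$, so $\sqrt m\,\sigma T\ge1/2$. Thus $1/\sigma\le2\sqrt m\,T$.

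Letting $T$ decrease to $T_{\min}$ completes the proof. $\square$

## Appendix E. Proof of Theorem 3

As in [1], we divide the horizon into subintervals. Here we count the periods of the seed that the earlier corrections can spoil.

Suppose that $D_j\le(1-\epsilon)^jD_0$ for $j<\ell$. By Lemmas 1(b) and 2, the difference $h=u^{\ell-1}-u^0$ satisfies
$$\|h\|^2_{L^2(0,T_f)}\le12K\bar n/\epsilon^2 .$$
Call a period $J=[t_0,t_0+\tau]\subset[0,T_f]$, with $t_0\in\tau\mathbb Z$, *good* if $\|h\|^2_{L^2(J)}\le\mu/(16\beta^2)$. The number of periods that are not good is at most the first term on the right of (7).

*The Gramian on a good period.* By periodicity and right-invariance, $\int_J\mathcal G^0\succeq\mu I$. By Lemma 1(d),
$$\int_J\|\dot\Omega\|\le\sqrt\beta\,\|h\|_{L^2(J)}\le\tfrac14\sqrt{\mu/\beta}.$$
For constant $Q\in\mathfrak u(n)$ we have $\langle\widetilde S_k,Q\rangle=\langle S_k^0,\Omega Q\Omega^\dagger\rangle$. On $J$, the matrix $\Omega Q\Omega^\dagger$ stays within $\frac12\sqrt{\mu/\beta}\,\|Q\|$ of its value at $t_0$. Since $\int_J\sum_k\|S_k^0\|^2=\beta$, the triangle inequality gives
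$$\big\|(\langle\widetilde S_k,Q\rangle)_k\big\|_{L^2(J)}\ge\tfrac12\sqrt\mu\,\|Q\| .\tag{12}$$

*Decrease on a good period.* Put $g=v/(2K)$, so that $g_k=\langle\widetilde S_k,P\rangle$. By Lemma 1(c), $\|P(t)-P(t_0)\|\le2K\sqrt\beta\,\|g\|_{L^2(J)}$ on $J$. Applying (12) with $Q=P(t_0)$, we get
$$\tfrac12\sqrt\mu\,\|P(t_0)\|\le(1+2K\beta)\,\|g\|_{L^2(J)} .$$

Let $A=E^\dagger Y$, with Hermitian part $A_+$. Since $V=2\operatorname{tr}(I-A_+)$ and $A_+\preceq I$, all eigenvalues of $A_+$ lie in $[1-V/2,1]$. Also $V\le V(0)\le4\bar n\sin^2(\alpha/2)$. Hence
$$\|P\|^2=\tfrac12\big(\bar n-\Re\operatorname{tr}A^2\big)\ge\tfrac12\operatorname{tr}(I-A_+^2)\ge\tfrac V2\big(1-\tfrac V4\big)\ge\tfrac\gamma2V .$$
By Lemma 1(a),
$$V(t_0)-V(t_0+\tau)=4K\|g\|^2_{L^2(J)}\ge\frac{K\mu\gamma}{2(1+2K\beta)^2}\,V(t_0).$$

*Conclusion.* The number of good periods is at least the second term on the right of (7), and $V$ never increases. Therefore $V(T_f)\le\epsilon^2p_\ell^2/3$. Since $\cos(\alpha/2)=1-2\epsilon$, Lemma 2(b) gives $D_\ell\le(1-\epsilon)D_{\ell-1}$, which completes the induction. Uniform convergence of the inputs follows from $|v_k^\ell|\le2K\sigma D_{\ell-1}$. $\square$
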